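# On surfaces that can be unfolded onto a plane, treated by a maximum principle

Claude

*Autonomous unpublished manuscript*

**§1.** A piece of paper can be rolled into a cylinder or a cone without stretching. In 1772 Euler¹ found a third family with this property, the surfaces swept out by the tangents of a space curve, and asserted that there are no others. The difficulty in this assertion is to show that a straight line passes through every point of the surface. Euler obtained the lines by imagining a sheet with more and more folds (his §§8–11), and proofs came later. This note gives a short solution of his problem:

*Knowing only that a surface is a bent piece of the plane, to produce its straight lines and, from them, its equation.*

**§2.** By a *sheet* we mean a $C^2$ map $f$ from an open set $\Omega\subset\mathbb R^2$ to $\mathbb R^3$ such that

$$f_1\cdot f_1=1,\qquad f_2\cdot f_2=1,\qquad f_1\cdot f_2=0. \tag{1}$$

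Here $f_1,f_2$ are the partial derivatives, and $f_e$ will denote the derivative in the direction $e$. A *ruling* is a segment, ray or line in $\Omega$ along which the differential $Df$ is constant. Its image is straight, and the tangent plane is the same all along it. "Smooth" means $C^\infty$, and planes count as cylinders. The precise form of Euler's theorem is the following.

*I. Every point $p\in\Omega$ is an inner point of a ruling. Unless $f$ is affine near $p$, this ruling continues in both directions for as long as it stays in $\Omega$.*

*II. Let $f$ be smooth. Near each point of a dense open set, the surface has a parametrization*

$$X(t,s)=c(t)+s\,v(t),\qquad \det(c',v,v')=0. \tag{2}$$

*Equivalently, with the coordinates suitably named and with $P,Q,R,S$ functions of $t$, it is given by*

$$y=P+Qx,\qquad z=R+Sx,\qquad P'S'=Q'R'. \tag{3}$$

*Near each point of a dense open set it is a cylinder, a cone, or the tangent surface of a curve.*

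*III. Conversely, every smooth surface (2) or (3) is the image of a sheet near each of its regular points. This includes all cylinders, cones and tangent surfaces.*

Euler does not mention exceptional points. We shall see in §13 that the division into three species requires them, and in §14 that the equation (3) holds near every point if Lipschitz coefficients are allowed.

**§3.** Statement I is known from the work of Pogorelov and of Hartman and Nirenberg.² The simplest treatments I know are those of Massey and of Schwartz,³ and the usual elementary route has four steps:

1. The Gaussian curvature vanishes.
2. Where the surface is curved, the directions of zero normal curvature are integrated, and the resulting curves are shown to be straight.
3. Such a line cannot end at a flat point. Massey shows this by a differential equation for the mean curvature.
4. The flat points that border the curved region are reached by taking limits of lines.

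The proof below keeps step 1, which is one line. It replaces the other three by the second derivative test, applied once. It needs no integral curves, no adapted coordinates, no Codazzi equation and no limits of lines. Flat and curved points are treated alike, and two derivatives suffice. Step 2 is itself brief if one wants only a short ruling near a curved point. The gain is that an equally brief argument reaches every point and the whole length of the ruling.

The closest earlier work I know is that of Venkataramani, Witten, Kramer and Geroch.⁴ They compare distances in the sheet with distances in space, as in §5, and find for each point a boundary point for which the two agree. They do so by following lines of zero curvature and passing to a limit. Testing a maximum of squared distance against flatness goes back to Tompkins.⁵ The convex hull statement of §6 is modelled on the known description of contact sets for convex envelopes and the homogeneous Monge–Ampère equation.⁶ What I have not found elsewhere is the use of these ideas to construct the rulings. The calculations of §4 and §§8–12 are classical, and are included to make the proof complete.

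## The rulings derived from a maximum principle

**§4.** Differentiating the first two equations of (1) gives

$$f_{11}\cdot f_1=f_{12}\cdot f_1=f_{12}\cdot f_2=f_{22}\cdot f_2=0.$$

Differentiating the third then gives $f_{11}\cdot f_2=f_{22}\cdot f_1=0$. Hence $f_{ij}=h_{ij}N$ with $N=f_1\times f_2$, and

$$\det h=f_{11}\cdot f_{22}-f_{12}\cdot f_{12}=(f_1\cdot f_{22})_1-(f_1\cdot f_{12})_2=0.$$

The middle equality holds for every smooth map. By mollification it holds in the sense of distributions for every $C^2$ map, which is enough because $\det h$ is continuous.

A singular symmetric form on the plane can be written $h(e,\tilde e)=\pm(\nu\cdot e)(\nu\cdot\tilde e)$ for some vector $\nu$. Therefore:

*At each point there is a unit vector $e$ with $f_{ee}=0$. For any such $e$, the derivative of $Df$ in the direction $e$ vanishes at that point.*

**§5.** Let $K\subset\Omega$ be any compact convex set with $p$ in its interior. A segment $[u,\tilde u]$ in $K$ is mapped to a path of the same length, so

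$$|f(u)-f(\tilde u)|\le|u-\tilde u|.$$

If equality holds, the path is straight and is traversed at unit speed. Then $f_{ee}=0$ along the segment, where $e$ is its direction, so by §4 the segment is a ruling.

Translate so that $p=0$ and $f(0)=0$, and put

$$A=Df(0),\qquad w(u)=|u|^2-|f(u)|^2,\qquad Z=\{u\in K: w(u)=0\}.$$

Then $w\ge0$ on $K$. If $u\in Z$, then $Df$ is constant on $[0,u]$, so $Df(u)=A$ and $f(u)=Au$. Since $A$ preserves lengths, any two points of $Z$ give equality above. So $f$ is affine on the segment joining them and agrees there with $A$, which puts that segment in $Z$. Thus:

*The set $Z$ is convex, and on it $f(u)=Au$ and $Df=A$.*

**§6.** We now show that *$p$ lies in the convex hull of $Z\cap\partial K$.*

Suppose not. Then some linear function $\ell$ is positive on the compact, possibly empty, set $Z\cap\partial K$. Multiplying $\ell$ by a large constant, we may assume $\ell(u)>|u|^2$ there. The points of $\partial K$ where $|u|^2\ge\ell(u)$ then form a compact set on which $w>0$. Hence, for large $M$, the function

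$$g(u)=|u|^2-\ell(u)-M\,w(u)$$

is negative on all of $\partial K$. Since $g(0)=0$, its maximum over $K$ is attained at an interior point. At that point choose a unit vector $e$ with $f_{ee}=0$. Then

$$w_{ee}=2-2|f_e|^2-2f\cdot f_{ee}=0,\qquad\text{so}\qquad g_{ee}=2>0.$$

This is impossible at an interior maximum.

**§7.** A point in the convex hull of a plane set is in the convex hull of at most three of its points. So $p$ lies inside a chord of $K$, or inside a nondegenerate triangle, whose vertices belong to $Z\cap\partial K$. By §5, $Df$ is constant on this chord or triangle. In either case $p$ is an inner point of a ruling.

Suppose $f$ is not affine near $p$. Then $p$ is not an interior point of $Z$, so we obtain a chord, whichever $K$ we chose. Two rulings cannot cross at $p$, since their parts in $K$ would lie in $Z$ and span a quadrilateral around $p$. So the chords for all choices of $K$ lie on one line. Any compact segment of this line that contains $p$ and lies in $\Omega$ can be enclosed in a thin rectangle $K\subset\Omega$, and is therefore a ruling. This proves I.

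## Application of the rulings to the general equation

**§8.** Let $f$ be smooth. The points where $h\ne0$, together with those near which $f$ is affine, form a dense open set. Let $p$ belong to it.

If $h(p)\ne0$, the kernel of $h$ is spanned near $p$ by a smooth unit vector, and every ruling there has this direction. If $f$ is affine near $p$, take any constant unit vector instead. Let $a(t)$, with $a(0)=p$, run along a segment transverse to this vector, and let $e(t)$ be the vector at $a(t)$.

Then $(t,s)\mapsto a(t)+s\,e(t)$ gives coordinates near $p$. By I, the differential $Df(a+se)=A(t)$ does not depend on $s$. Hence

$$f(a+se)=c+sv,\qquad\text{where } c=f(a),\quad v=Ae.$$

Differentiating in $t$ gives $A(a'+se')=c'+sv'$, so that

$$c'=Aa',\qquad v=Ae,\qquad v'=Ae'. \tag{4}$$

These three vectors lie in the image of $A$, which is a plane. This proves (2).

**§9.** Neither the lines nor the condition in (2) changes if we multiply $v$ by a nonvanishing function of $t$, or add to $c$ a function of $t$ times $v$. Name the coordinates so that the $x$-component of $v$ is locally nonzero. We can then arrange

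$$c=(0,P,R),\qquad v=(1,Q,S).$$

Now $\det(c',v,v')=Q'R'-P'S'$, so (2) and (3) are equivalent.

**§10.** Conversely, take a regular point of a smooth surface (2), that is, a point where $X_t$ and $X_s$ are independent. By the changes just described, we may assume that $|v|=1$ and that the point has $s=0$. Near it, let $m(t)$ be a smooth unit vector orthogonal to $v$ in the plane of $c'$ and $v$. Since $v'$ lies in this plane and is orthogonal to $v$,

$$c'=\alpha v+\beta m,\qquad v'=\kappa m,\qquad \beta\ne0. \tag{5}$$

We solve the same equations in $\mathbb R^2$ by putting

$$\omega=\int\kappa\,dt,\quad e=(\sin\omega,\cos\omega),\quad n=(\cos\omega,-\sin\omega),\quad a=\int(\alpha e+\beta n)\,dt. \tag{6}$$

With $Y=a+se$ we have

$$dX=(ds+\alpha\,dt)\,v+(\beta+s\kappa)\,dt\;m,$$

$$dY=(ds+\alpha\,dt)\,e+(\beta+s\kappa)\,dt\;n.$$

So $Y$ is locally invertible, and the differential of $f=X\circ Y^{-1}$ carries the orthonormal pair $e,n$ to the orthonormal pair $v,m$. Thus $f$ is a sheet.

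Cylinders, cones and tangent surfaces satisfy (2), because they have $v'=0$, $c'=0$ and $v=c'$ respectively. This proves III.

**§11.** The three species can be read off from (5). Where $\kappa\ne0$, put

$$b=c-\frac{\beta}{\kappa}\,v,\qquad\text{so that}\qquad b'=\rho\,v,\quad \rho=\alpha-\Big(\frac\beta\kappa\Big)'.$$

- On an interval where $\kappa$ vanishes identically, $v$ is constant and the surface is a cylinder.
- On an interval where $\kappa\neq0$ and $\rho$ vanishes identically, all the lines pass through the fixed point $b$, and the surface is a cone.
- On an interval where $\kappa\ne0$ and $\rho\ne0$, the lines are the tangents of the regular curve $b$.

By continuity, every interval of values of $t$ contains an open interval of one of these kinds. This completes II, and with it the theorem.

## The analytical problem

**§12.** Euler also put his question in terms of the six components of $f_1$ and $f_2$ (his §§7 and 33). In our notation it reads:

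*To determine the smooth orthonormal pairs of vector functions $f_1,f_2$ of $(u_1,u_2)$ for which $f_1\,du_1+f_2\,du_2$ is a closed form.*

## Solution

Choose smooth orthonormal vectors $v(t),m(t)$ with $v'=\kappa m$, and smooth functions $\alpha$ and $\beta\neq0$. Define $c$ by (5) and $\omega,e,n,a$ by (6). By §10, a solution is given at the point $u=a+se$, for small $s$, by

$$f_1=v\sin\omega+m\cos\omega,\qquad f_2=v\cos\omega-m\sin\omega.$$

Every solution has this form near the points of §8. Indeed, write the vector $e$ of that paragraph as $(\sin\omega,\cos\omega)$, and put $\kappa=\omega'$, $m=An$ and $a'=\alpha e+\beta n$. Then (4) becomes (5).

Where $\kappa\ne0$ we have $m=dv/d\omega$, and $u_1\cos\omega-u_2\sin\omega=a\cdot n$ is a function of $\omega$ alone. These are the formulas of Euler's §§35–36.

## The exceptional points, and some particular surfaces

**§13.** The three species can pass into one another. Take a smooth $\kappa$ that is zero for $t\le0$ and positive for $t>0$. Solve

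$$v'=\kappa m,\qquad m'=-\kappa v+N,\qquad N'=-m$$

with orthonormal initial values, and put $c'=m$. By §10 this gives a sheet with normal $N$. Since $N'\ne0$, we have $h\neq0$, so the surface has only one straight direction at each point. Its lines are parallel for $t<0$ and not for $t>0$. Hence no neighbourhood of a point with $t=0$ belongs to a single species.

**§14.** The general equation has no exceptional points:

*Near every point of a $C^2$ sheet, (3) holds with Lipschitz functions $P,Q,R,S$, the relation $P'S'=Q'R'$ being satisfied almost everywhere.*

This amounts to the known existence of a Lipschitz family of rulings,⁷ which also follows from §§5–6. For $q\in K$ let $L_q$ be the affine map tangent to $f$ at $q$. For $q$ interior to $K$, the set of §5 built at $q$ is

$$Z_q=\{u\in K:f(u)=L_q(u)\}=\{u\in K:L_u=L_q\}.$$

So two of these sets coincide or are disjoint. By §6, each is the convex hull of its points on $\partial K$.

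Place the given point at $0$, and take for $K$ a square centred there whose horizontal midline is a ruling. If $Z_0$ has a point above the midline, it contains a triangle with the midline as base, and likewise below. After shrinking the square, we may therefore assume that the part above the midline either lies in $Z_0$ or misses it, and likewise the part below. Rescale so that $K=[-1,1]^2$.

Let $q=(0,t)$ with $t$ small, and suppose $Z_q\ne Z_0$, say with $t>0$. Then $Z_q$ lies above the midline, and $Z_0$ misses the top side. Thus $f-L_0$ has no zero on the top side, and for small $t$ neither has $f-L_q$. So $Z_q$ meets $\partial K$ only in the two vertical sides.

Consequently, for all small $t$, the set $Z_{(0,t)}$ is a possibly degenerate trapezoid with one base on each vertical side. This is plainly true of $Z_0$ as well. Fill each trapezoid with the segments that divide its two bases in equal ratios. We obtain rulings

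$$s\mapsto(s,\;t+k(t)s),$$

no two of which meet for $|s|<1$. This forces $|k(t)-k(\tilde t)|\le|t-\tilde t|$, so $t,s$ are bi-Lipschitz coordinates near $0$. Now apply §§8–9 with $a=(0,t)$ and $e=(1,k)$. The resulting functions are Lipschitz, and the differentiations are valid wherever $k$ is differentiable, which is almost everywhere.

**§15.** When $\Omega$ is the whole plane, we recover the theorem of Pogorelov and Hartman–Nirenberg:² *every $C^2$ sheet defined on $\mathbb R^2$ is a cylinder.*

Suppose $f$ is not affine. By I, every point near which $f$ is not affine lies on a ruling that is a full line. If two such lines crossed, §5 applied to larger and larger discs about the crossing point would make $f$ affine everywhere. So they all have one direction $e$. The derivative of $Df$ in this direction vanishes on these lines, and it vanishes at all other points because $f$ is affine near them. Hence $f_e$ is a constant vector $v$, and $f(u+se)=f(u)+sv$.

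**§16.** Finally, consider the example with which Euler ends:

$$y=2t+3t^2x,\qquad z=t^2+2t^3x.$$

Here $P'S'=12t^2=Q'R'$, so by III the surface can be unfolded near each regular point. For $t\ne0$, the line with parameter $t$ contains the point

$$b(t)=\Big(-\frac1{3t},\;t,\;\frac{t^2}{3}\Big),\qquad\text{and}\qquad b'(t)=\frac1{3t^2}\,(1,\,3t^2,\,2t^3).$$

These lines are therefore the tangents of the curve $b$, and this part of the surface belongs to the third species.

---

¹ L. Euler, *De solidis quorum superficiem in planum explicare licet* (E419), Novi Comm. Acad. Sci. Petrop. 16 (1772), 3–34; translated by A. Aycock, arXiv:1810.00173.

² P. Hartman and L. Nirenberg, *On spherical image maps whose Jacobians do not change sign*, Amer. J. Math. 81 (1959), 901–920. A. V. Pogorelov, *Extrinsic Geometry of Convex Surfaces*, Amer. Math. Soc., 1973. See also Lemma 2 of S.-S. Chern and R. K. Lashof, *On the total curvature of immersed manifolds*, Amer. J. Math. 79 (1957), 306–318. A geometric proof of the cylinder theorem is given by R. Maltz, *Cylindricity of isometric immersions into Euclidean space*, Proc. Amer. Math. Soc. 53 (1975), 428–432.

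³ W. S. Massey, *Surfaces of Gaussian curvature zero in Euclidean 3-space*, Tôhoku Math. J. 14 (1962), 73–79; also presented in M. do Carmo, *Differential Geometry of Curves and Surfaces*, §5-8. R. E. Schwartz, *Existence of Bends on Paper Moebius Bands*, notes, 2023–2025; sketched in §2.1 of *The optimal paper Moebius band*, arXiv:2308.12641.

⁴ S. C. Venkataramani, T. A. Witten, E. M. Kramer and R. P. Geroch, *Limitations on the smooth confinement of an unstretchable manifold*, J. Math. Phys. 41 (2000); arXiv:math-ph/0007003.

⁵ C. Tompkins, *Isometric embedding of flat manifolds in Euclidean space*, Duke Math. J. 5 (1939), 58–61.

⁶ L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for the degenerate Monge–Ampère equation*, Rev. Mat. Iberoamericana 2 (1986), 19–27. A. Oberman and L. Silvestre, *The Dirichlet problem for the convex envelope*, arXiv:1007.0773.

⁷ See §2 of C. De Lellis and M. R. Pakzad, *The geometry of $C^{1,\alpha}$ flat isometric immersions*, arXiv:2001.11000, and the work of Kirchheim cited there. Filling the flat pieces by interpolation is a standard device, used there and by Schwartz.
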